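\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{{\tt i}}

\title{A short proof of the asymptotic expansion for vector-valued sequences of Wiener functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the second-order expansion of Tudor and Yoshida for the local density of a sequence of $d$-dimensional Wiener functionals. One integration by parts and H\"older's inequality yield a scalar differential inequality for the Gaussian smoothing of the density, and the expansion follows by dominated convergence. Fourier estimates and iterated integration by parts are not needed. As a result, one Malliavin derivative of the Stein--Malliavin matrix suffices in place of $d+3$. An example shows that this derivative cannot be dispensed with.
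\end{abstract}

\noindent{\bf 2010 AMS Classification Numbers:} 60F05, 60H07, 62E20

\section{Introduction}

A central limit theorem identifies the limit of a sequence of laws, and an asymptotic expansion describes the leading part of the error. For centered vectors $F_N=(F_N^{(1)},\dots,F_N^{(d)})$ of functionals of a Gaussian process, both are governed by the Stein--Malliavin matrix $\Lambda(F_N)$, whose entries are
\[
\Lambda_{i,j}=\langle DF_N^{(i)},D(-L)^{-1}F_N^{(j)}\rangle_H .
\]
When this matrix is close to a constant matrix $C$, the law of $F_N$ is close to $N(0,C)$. On a fixed Wiener chaos, this explains the Fourth Moment Theorem of Nualart and Peccati \cite{NuPe}; see \cite{NPbook}.

The first correction to the Gaussian law is determined by the joint limit of $F_N$ and of the rescaled fluctuations of $\Lambda(F_N)$. This was shown by Nourdin and Peccati \cite{NP09} for distribution functions on the line, and by Campese \cite{Ca} for smooth test functions on $\R^d$. Tudor and Yoshida proved it for densities. Their main result, Theorem 2 in \cite{TY}, is the following. The local density $p^\Psi_{F_N}$ and the approximate density $p_N$ are defined in Section \ref{sec4}.

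\begin{theorem}[Tudor and Yoshida]\label{tTY}
Let $C$ be symmetric and positive definite, let $0<\gamma_N\to0$, and put $R_N=\gamma_N^{-1}(\Lambda(F_N)-C)$. Suppose that $(F_N,R_N)$ converges in law to a centered Gaussian vector $(Z_1,Z_2)$ with $Z_1\sim N(0,C)$. Suppose also that, for some $\ell\ge d+3$, the sequence $(F_N)$ is bounded in $\D^{\ell+1,\infty}$ and $(R_N)$ is bounded in $\D^{\ell,\infty}$. Then, for every $\alpha\in\mathbb{Z}_+^d$,
\[
\sup_{x\in\R^d}\big|x^\alpha\big(p^\Psi_{F_N}(x)-p_N(x)\big)\big|=o(\gamma_N).
\]
\end{theorem}

The proof in \cite{TY} goes through the characteristic function. All its derivatives in the frequency variable have to be expanded and then dominated by integrable functions, and the domination requires $d+3$ successive integrations by parts. The same method gives higher-order terms in \cite{TY2}.

More recent work concentrates on Wiener chaos. Ebina, Nourdin and Peccati \cite{ENP} expand scalar densities by means of generalized Wiener functionals. Chen, Chen and Liu \cite{CCL} treat vectors in a fixed chaos by Gaussian interpolation in the space variable and iterated integration by parts, using the negative moments found by Herry, Malicet and Poly \cite{HMP}. Total variation expansions of every order, for scalar variables in a chaos or a finite sum of chaoses, are given in \cite{MPS,Ma}. These results do not cover the general functionals of Theorem \ref{tTY}.

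Our aim is to prove Theorem \ref{tTY} from one elementary inequality. Let $Z\sim N(0,C)$ be independent of the Gaussian process, and let $u(\theta,x)$ be the density of $\theta F_N+\sqrt{1-\theta^2}Z$ under a suitable weight that vanishes where $\Lambda(F_N)$ is far from $C$. A single integration by parts, followed by H\"older's inequality, gives at each fixed point $x$
\begin{equation}\label{idea}
|\partial_\theta u(\theta,x)|\le c\,\gamma_N\,(1-\theta)^{-3/4}\,u(\theta,x)^{1-\frac1{2d}} .
\end{equation}
The singularity at $\theta=1$ is integrable, so (\ref{idea}) bounds first $u$ and then $\gamma_N^{-1}\partial_\theta u$. For $\theta<1$, the limit of $\gamma_N^{-1}\partial_\theta u$ is read off from the convergence in law, and it remains to integrate in $\theta$. Polynomial weights in $x$ are absorbed by the Gaussian kernel. The argument only needs $(F_N)$ and $(R_N)$ to be bounded in $\D^{1,\infty}$, whatever the dimension.

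Several ingredients are borrowed. The interpolation is the Ornstein--Uhlenbeck path familiar from Stein's method \cite{Ba,Go}. It is used in Fourier form in \cite{TY}, where identity (\ref{stein}) below also appears, and in the present form in \cite{CCL}. Integration by parts with the inverse of $\Lambda(F_N)$, as a way to compare the score with the Gaussian one, occurs in \cite{HLN,NN}; see also \cite{HMP}. The fact that one integration by parts with a weight in $L^r$, $r>d$, controls a density goes back to Malliavin and Shigekawa; see \cite{Sh,MT}. Closest to (\ref{idea}) is the argument of Bally and Caramellino \cite{BC1,BC2}, who bound the supremum of a density in terms of itself through the Riesz transform and H\"older's inequality. Our contribution is the pointwise form (\ref{idea}) of this idea along the interpolation. It retains the factor $\gamma_N$, and so gives the existence of the density, its decay and the domination needed for the expansion in one step.

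Section \ref{sec2} sets out the hypotheses. Section \ref{sec3} contains the estimates, and Section \ref{sec4} deduces the expansions of densities and of expectations. Two examples are given in Section \ref{sec5}. The Appendix states the three facts of Malliavin calculus on which the proof relies.

\section{Assumptions and notation}\label{sec2}

We work with an isonormal process $(W(h),h\in H)$ over a real separable Hilbert space $H$. The operators $D$ and $L$ and the space $\D^{1,\infty}$ are recalled in the Appendix.

\subsection{The main assumptions}

Fix a symmetric positive definite $d\times d$ matrix $C$ and positive numbers $\gamma_N\to0$. Let $F_N$ be centered random vectors in $\R^d$ with components in $\D^{1,\infty}$, and put
\[
U_N^{(j)}=D(-L)^{-1}F_N^{(j)},\qquad R_N=\gamma_N^{-1}\big(\Lambda(F_N)-C\big).
\]
The following conditions are in force in Sections \ref{sec3} and \ref{sec4}.
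\begin{description}
\item[{[A1]}] $(F_N,R_N)$ converges in law to $(Z_1,Z_2)$, where $Z_1\sim N(0,C)$ and, for some constants $\rho^a_{i,j}$,
\begin{equation}\label{reg}
\E\big(Z_2^{(i,j)}\,\big|\,Z_1\big)=\sum_{a=1}^d\rho^a_{i,j}Z_1^{(a)},\qquad i,j=1,\dots,d.
\end{equation}
\item[{[A2]}] The components of $F_N$ are bounded in $\D^{1,\infty}$.
\item[{[A3]}] The entries of $R_N$ are bounded in $\D^{1,\infty}$.
\end{description}
They follow from the hypotheses of Theorem \ref{tTY}. Relation (\ref{reg}) is the one that defines the coefficients of the expansion in \cite{TY}. For a Gaussian pair $(Z_1,Z_2)$, it simply says that $Z_2$ is centered.

\subsection{The truncation}

Let $K>0$ and $0<\delta<1$, and let $\psi\in C^\infty(\R;[0,1])$ equal $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$. The truncation of \cite{TY} is
\[
\Psi_N=\psi(\xi_N),\qquad \xi_N=K^2\gamma_N^{-2\delta}\,|\Lambda(F_N)-C|^2=K^2\gamma_N^{2-2\delta}|R_N|^2,
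\]
where $|\cdot|$ is the Euclidean norm of a vector or a matrix.

We also use a wider truncation $\Theta_N$, whose derivative is controlled by a power of itself. Let $\kappa$ be half the smallest eigenvalue of $C$, so that every matrix $A$ with $|A-C|\le\kappa$ is invertible. Set
\[
r=2d,\qquad \chi_N=\big(1-\kappa^{-2}|\Lambda(F_N)-C|^2\big)_+,\qquad \Theta_N=\chi_N^{\,r}.
\]
Both $\Psi_N$ and $\Theta_N$ are $C^1$ functions of $\Lambda(F_N)$ with compact support, so they belong to $\D^{1,\infty}$. We always take $N$ so large that $\gamma_N\le1$ and $\gamma_N^\delta\le K\kappa/2$. Then $\chi_N\ge\frac34$ on $\{\xi_N<1\}$.

\subsection{Notation}

\begin{itemize}
\item We usually drop the index $N$ and write $F,U,R,\Lambda,\gamma,\Psi,\Theta,\xi,\chi$. All sums run from $1$ to $d$.
\item The density of $N(0,C)$ is $\phi$, and $Z\sim N(0,C)$ is independent of $W$ and of $Z_1$.
\item The letter $c$ denotes a constant that does not depend on $N$ or on the variables $\theta,x,y$ used below.
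\item The letter $M$ denotes a nonnegative random variable, depending on $N$ but not on $\theta$ or $x$, such that $\sup_N\E M^n<\infty$ for every $n\ge1$. Both $c$ and $M$ may change at each occurrence. By [A2], [A3] and (\ref{contr}), the variables $|F|$, $\|U^{(j)}\|_H$, $|R|$ and $\|DR\|_H$ are of this type, and so are their sums and products. Here $\|DR\|_H^2=\sum_{i,j}\|DR_{i,j}\|_H^2$.
\end{itemize}

\section{Asymptotic behavior of the interpolated density}\label{sec3}

For $0\le\theta<1$ and $x,y\in\R^d$, put
\[
s=\sqrt{1-\theta^2},\qquad z=\frac{x-\theta y}{s},\qquad g_\theta(x,y)=s^{-d}\phi(z).
\]
For $G\in\{\Psi,\Theta\}$, the interpolated density
\[
u^G(\theta,x)=\E\big[G\,g_\theta(x,F)\big]
\]
is the density of $\theta F+sZ$ under the measure $G\,dP$. In particular, $u^G(0,x)=\E[G]\,\phi(x)$.

The Stein operator of $N(0,C)$ acts on vector fields $b:\R^d\to\R^d$ by
\[
\A b(y)=\langle y,b(y)\rangle-\sum_{i,j}C_{i,j}\,\partial_ib_j(y).
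\]
Consider the field
\[
b^{\theta,x}(y)=-\nabla_xg_\theta(x,y)=s^{-d-1}\phi(z)\,C^{-1}z .
\]
We have $\partial_\theta g_\theta(x,y)=\A b^{\theta,x}(y)$, because both sides equal
\[
g_\theta(x,y)\Big(s^{-1}\langle y,C^{-1}z\rangle+\theta s^{-2}\big(d-\langle z,C^{-1}z\rangle\big)\Big).
\]
This expression is $O(1+|y|)$, locally uniformly in $\theta\in[0,1)$. We may therefore differentiate under the expectation:
\begin{equation}\label{der}
\partial_\theta u^G(\theta,x)=\E\big[G\,\A b^{\theta,x}(F)\big].
\end{equation}
To estimate the right-hand side, we first record two bounds on the truncations.

\begin{lemma}\label{l1}
We have
\begin{equation}\label{small}
1-\Psi+\|D\Psi\|_H\le\gamma^2M
\end{equation}
and, for $G\in\{\Psi,\Theta\}$,
\begin{equation}\label{dom}
G+\gamma^{-1}\|DG\|_H\le M\,\Theta^{1-\frac1r}.
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives $\|D\Psi\|_H\le M$. Both $1-\Psi$ and $D\Psi$ vanish on $\{\xi\le\frac12\}$, and for a fixed integer $n\ge1/(1-\delta)$ we have $\mathbf 1_{\{\xi>1/2\}}\le(2\xi)^n\le\gamma^2M$. This proves (\ref{small}).

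Note that $\Theta^{1-1/r}=\chi^{r-1}$. For $G=\Psi$, the left-hand side of (\ref{dom}) is at most $M$ by (\ref{small}), and it vanishes unless $\xi<1$, in which case $\chi\ge\frac34$. For $G=\Theta$, use $\Theta\le\chi^{r-1}$ and $\|D\Theta\|_H\le c\,\chi^{r-1}\gamma^2|R|\,\|DR\|_H$.
\end{proof}

The next lemma contains the only integration by parts in the proof.

\begin{lemma}\label{l2}
Let $G\in\{\Psi,\Theta\}$, and let $b$ be a bounded $C^1$ vector field with bounded derivatives. Then
\begin{equation}\label{stein}
\E[G\,\A b(F)]=\gamma\sum_{i,j}\E\big[G\,R_{i,j}\,\partial_ib_j(F)\big]+\sum_j\E\big[b_j(F)\langle DG,U^{(j)}\rangle_H\big].
\end{equation}
Moreover, with $M$ not depending on $b$,
\begin{equation}\label{score}
\big|\E[G\,\A b(F)]\big|\le\gamma\,\E\big[M\,\Theta^{1-\frac1r}\,|b(F)|\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be a $d\times d$ matrix with entries in $\D^{1,\infty}$. Apply the duality (\ref{dual}) to $F^{(k)}$ and $Q_{k,j}b_j(F)$, and sum over $j$ and $k$:
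\begin{equation}\label{ibp}
\sum_{j,k}\E\big[F^{(k)}Q_{k,j}b_j(F)\big]=\sum_{i,j}\E\big[(\Lambda Q)_{i,j}\,\partial_ib_j(F)\big]+\sum_{j,k}\E\big[b_j(F)\langle DQ_{k,j},U^{(k)}\rangle_H\big].
\end{equation}
The choice $Q=GI$, where $I$ is the identity matrix, gives (\ref{stein}).

For (\ref{score}), fix a smooth compactly supported matrix function $\beta$ with $\beta(A)=A^{-1}C$ whenever $|A-C|\le\kappa$, and put $B=\beta(\Lambda)$. Since $\beta$ is Lipschitz and $\beta(C)=I$, we have $|B-I|+\|DB\|_H\le\gamma M$. Take $Q=GB$. As $G$ vanishes when $|\Lambda-C|>\kappa$, we have $\Lambda Q=GC$, and (\ref{ibp}) becomes
\[
\E[G\,\A b(F)]=\sum_{j,k}\E\Big[b_j(F)\Big(G\,(I-B)_{k,j}F^{(k)}+\big\langle D(GB_{k,j}),U^{(k)}\big\rangle_H\Big)\Big].
\]
The factor multiplying $b_j(F)$ is bounded in absolute value by $M(\gamma G+\|DG\|_H)$. Now apply (\ref{dom}).
\end{proof}

We come to the main estimate.

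\begin{prop}\label{p1}
For every $m\ge0$, there is a constant $c$ such that, for all $\theta\in[0,1)$ and $x\in\R^d$,
\begin{equation}\label{key}
(1+|x|)^m\,\big|\partial_\theta u^\Psi(\theta,x)\big|\le c\,\gamma\,(1-\theta)^{-3/4}.
\end{equation}
\end{prop}

\begin{proof}
Since $x=\theta y+sz$, we have $1+|x|\le(1+|y|)(1+|z|)$. The function $(1+|z|)^{m+1}\phi(z)^{1/r}$ is bounded, so
\[
(1+|x|)^m|b^{\theta,x}(y)|\le c\,(1+|y|)^m s^{-d-1}\phi(z)^{1-\frac1r}=c\,(1+|y|)^m s^{-1-\frac dr}\,g_\theta(x,y)^{1-\frac1r}.
\]
With $r=2d$, we have $s^{-1-d/r}\le(1-\theta)^{-3/4}$. Hence, for $G\in\{\Psi,\Theta\}$, relations (\ref{der}) and (\ref{score}) and H\"older's inequality give
\begin{align}
(1+|x|)^m\big|\partial_\theta u^G(\theta,x)\big|
&\le\gamma\,(1-\theta)^{-3/4}\,\E\Big[M\,\big(\Theta\,g_\theta(x,F)\big)^{1-\frac1r}\Big]\nonumber\\
&\le c\,\gamma\,(1-\theta)^{-3/4}\,u^\Theta(\theta,x)^{1-\frac1r}.\label{ode}
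\end{align}
Take $G=\Theta$ and $m=0$. Then (\ref{ode}) shows that
\[
\partial_\theta\big(1+u^\Theta(\theta,x)\big)^{1/r}\le c\,(1-\theta)^{-3/4}.
\]
The right-hand side is integrable on $[0,1)$ and $u^\Theta(0,x)\le\phi(0)$, so $u^\Theta\le c$. Inserting this bound in (\ref{ode}) with $G=\Psi$ proves (\ref{key}).
\end{proof}

For fixed $\theta<1$ the kernel $g_\theta$ is smooth, and the limit of $\gamma^{-1}\partial_\theta u^\Psi$ can be computed directly. It involves the function
\begin{equation}\label{q}
q(x)=-\frac13\sum_{i,j,k,a}\rho^a_{i,j}\,C_{k,a}\,\partial_i\partial_j\partial_k\phi(x).
\end{equation}

\begin{prop}\label{p2}
If $\theta\in[0,1)$ and $x_N\to x$ in $\R^d$, then $\gamma_N^{-1}\partial_\theta u^\Psi(\theta,x_N)\to3\theta^2q(x)$.
\end{prop}

\begin{proof}
Apply (\ref{stein}) to (\ref{der}), noting that $\partial_{y_i}b_j^{\theta,x}(y)=\theta\,\partial_{x_i}\partial_{x_j}g_\theta(x,y)$. For fixed $\theta$, the last sum in (\ref{stein}) is $O(\gamma^2)$ by (\ref{small}), so
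\[
\gamma^{-1}\partial_\theta u^\Psi(\theta,x_N)=\theta\sum_{i,j}\E\big[\Psi\,R_{i,j}\,\partial_{x_i}\partial_{x_j}g_\theta(x_N,F)\big]+O(\gamma).
\]
The derivatives of $g_\theta$ are bounded and continuous, $\Psi\to1$ in probability, and $R$ is bounded in $L^2$. By [A1], the right-hand side tends to
\begin{equation}\label{lim}
\theta\sum_{i,j}\partial_{x_i}\partial_{x_j}\E\big[Z_2^{(i,j)}g_\theta(x,Z_1)\big].
\end{equation}
The vector $X=\theta Z_1+sZ$ has density $\phi$ and satisfies $\E(Z_1\,|\,X)=\theta X$. Therefore
\[
\E\big[Z_1\,g_\theta(x,Z_1)\big]=\theta x\,\phi(x)=-\theta\,C\nabla\phi(x).
\]
By (\ref{reg}), the expression (\ref{lim}) equals $3\theta^2q(x)$.
\end{proof}

\section{The approximate density}\label{sec4}

\begin{definition}
The approximate density is $p_N=\phi+\gamma_Nq$, with $q$ given by (\ref{q}). The local density $p^\Psi_{F_N}$ is the continuous density of the measure $A\mapsto\E[\Psi_N\mathbf 1_A(F_N)]$.
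\end{definition}

These are the objects of \cite{TY}, where both are written as inverse Fourier transforms. Indeed,
\[
\int_{\R^d}e^{\ii\langle\lambda,x\rangle}p_N(x)\,dx=\Big(1-\frac{\ii\gamma_N}{3}\sum_{i,j,k,a}\lambda_i\lambda_j\lambda_k\,\rho^a_{i,j}C_{k,a}\Big)e^{-\lambda^TC\lambda/2}
\]
is the function called $\varphi_N$ there. The local density is defined there as the inverse transform of $\E[\Psi_Ne^{\ii\langle\lambda,F_N\rangle}]$. Whenever this function of $\lambda$ is integrable, as that definition requires, its inverse transform is the continuous density above. Thus the next result contains Theorem \ref{tTY}.

\begin{theorem}\label{tmain}
Assume {\rm[A1]--[A3]}. Then the local density exists for all large $N$, and for every $m\ge0$,
\[
\sup_{x\in\R^d}(1+|x|)^m\big|p^\Psi_{F_N}(x)-p_N(x)\big|=o(\gamma_N).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{p1}, as $\theta\uparrow1$ the functions $u^\Psi(\theta,\cdot)$ converge uniformly and in $L^1(\R^d)$ to a continuous function. For bounded continuous $f$,
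\[
\int_{\R^d} f(x)\,u^\Psi(\theta,x)\,dx=\E[\Psi f(\theta F+sZ)]\longrightarrow\E[\Psi f(F)],
\]
so this function is the local density. Consequently $v_N=\gamma^{-1}(p^\Psi_{F_N}-p_N)$ satisfies
\[
v_N(x)=\frac{\E\Psi-1}{\gamma}\,\phi(x)+\int_0^1\Big(\gamma^{-1}\partial_\theta u^\Psi(\theta,x)-3\theta^2q(x)\Big)\,d\theta ,
\]
and $\E\Psi-1=O(\gamma^2)$ by (\ref{small}).

By Propositions \ref{p1} and \ref{p2} and dominated convergence, $v_N(x_N)\to0$ for every convergent sequence $(x_N)$. Equivalently, $v_N\to0$ uniformly on compact sets. Proposition \ref{p1}, with $m+1$ in place of $m$, also gives $(1+|x|)^m|v_N(x)|\le c/(1+|x|)$, which controls the remaining values of $x$.
\end{proof}

\begin{remark}
\leavevmode
\begin{itemize}
\item The bound in \cite{TY} also displays a term $c\|1-\Psi_N\|_p$. It is $O(\gamma_N^2)$ by (\ref{small}).
\item Proposition \ref{p1} does not use [A1]. Hence [A2] and [A3] alone give $\sup_x(1+|x|)^m|p^\Psi_{F_N}(x)-\phi(x)|=O(\gamma_N)$.
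\item Relation (\ref{reg}) is used only to evaluate (\ref{lim}). Without it, the same proof works with $q$ defined as the integral of (\ref{lim}) over $\theta\in[0,1)$, since (\ref{lim}) inherits the bound of Proposition \ref{p1}. For instance, adding constants $\mu_{i,j}$ to the right-hand side of (\ref{reg}) adds $\frac12\sum_{i,j}\mu_{i,j}\partial_i\partial_j\phi$ to $q$.
\item For $d=1$ and $C=1$, we get $p_N(x)=\phi(x)\big(1+\frac{\rho}{3}\gamma_N(x^3-3x)\big)$ with $\rho=\E[Z_1Z_2]$. The opposite sign in Proposition 4 of \cite{TY} is a misprint, as inversion of $\varphi_N$ shows.
\end{itemize}
\end{remark}

The expansion of expectations, Theorem 3 in \cite{TY}, follows under the same weaker assumptions. As in that paper, one only has to remove the truncation.

\begin{theorem}\label{texp}
Assume {\rm[A1]--[A3]}. For $a,\nu\ge0$, let $\mathcal E(a,\nu)$ be the class of measurable functions $f:\R^d\to\R$ with $|f(x)|\le a(1+|x|^\nu)$. Then
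\[
\sup_{f\in\mathcal E(a,\nu)}\Big|\E f(F_N)-\int_{\R^d}f(x)\,p_N(x)\,dx\Big|=o(\gamma_N).
\]
\end{theorem}

\begin{proof}
The supremum is at most
\[
a\,\E\big[(1+|F|^\nu)(1-\Psi)\big]+a\int_{\R^d}(1+|x|^\nu)\,\big|p^\Psi_{F_N}(x)-p_N(x)\big|\,dx .
\]
The first term is $O(\gamma^2)$ by (\ref{small}). The second is $o(\gamma)$ by Theorem \ref{tmain} with $m=\nu+d+1$.
\end{proof}

\section{Examples}\label{sec5}

Every sequence covered by Theorem \ref{tTY} is covered by Theorem \ref{tmain}. The two examples below concern the regularity assumptions. In both, $d=1$ and $C=1$.

\subsection{Sums of functionals with little smoothness}

Let $X_k=W(e_k)$, where $(e_k)$ is an orthonormal sequence in $H$. Let $f\in C^2(\R)$ have bounded first and second derivatives, with $\E f(X_1)=0$ and $\E f(X_1)^2=1$. Put
\[
F_N=N^{-1/2}\sum_{k=1}^Nf(X_k),\qquad\gamma_N=N^{-1/2}.
\]
By (\ref{mehler}), we have $R_N=N^{-1/2}\sum_{k=1}^N(\tau(X_k)-1)$, where
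\[
\tau(x)=f'(x)\int_0^\infty e^{-t}\,\E f'\big(e^{-t}x+\sqrt{1-e^{-2t}}\,Z\big)\,dt .
\]
The function $\tau$ is bounded and has a bounded continuous derivative. By (\ref{dual}),
\[
\E\tau(X_1)=1,\qquad\E[f(X_1)\tau(X_1)]=\tfrac12\,\E f(X_1)^3 .
\]
The central limit theorem gives [A1] with $\rho=\frac12\E f(X_1)^3$. Conditions [A2] and [A3] follow from Rosenthal's inequality and the bounds $\|DF_N\|_H\le\|f'\|_\infty$ and $\|DR_N\|_H\le\|\tau'\|_\infty$. Theorems \ref{tmain} and \ref{texp} therefore hold with the classical Edgeworth density
\[
p_N(x)=\phi(x)\Big(1+\frac{\E f(X_1)^3}{6\sqrt N}\,(x^3-3x)\Big).
\]
If $f''$ is not locally absolutely continuous, then $F_N\notin\D^{3,2}$, and Theorem \ref{tTY} does not apply.

\subsection{One derivative of the Stein--Malliavin matrix is needed}

Let $X=W(h)$ with $\|h\|_H=1$, and let $\eta$ be an odd, smooth, compactly supported function with $\eta'(0)=1$. For any positive sequence $\gamma=\gamma_N\to0$, put
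\[
F_N=X+\gamma^2\eta(X/\gamma),\qquad Y=\eta'(X/\gamma),\qquad\bar Y=\int_0^\infty e^{-t}P_tY\,dt .
\]
Then $DF_N=(1+\gamma Y)h$ and, by (\ref{mehler}), $U_N=(1+\gamma\bar Y)h$. Hence $R_N=Y+\bar Y+\gamma Y\bar Y$. The variables $Y$ and $\bar Y$ are bounded by $\|\eta'\|_\infty$ and tend to $0$ in $L^2$. So [A1] holds with $Z_2=0$, [A2] holds, and $R_N$ is uniformly bounded. In particular $p_N=\phi$, and $\Psi_N=1$ for large $N$.

For large $N$, the variable $F_N$ is the image of $X$ under an increasing diffeomorphism that fixes $0$ and has derivative $1+\gamma$ there. Therefore
\[
p^\Psi_{F_N}(0)-p_N(0)=-\frac{\gamma}{1+\gamma}\,\phi(0),
\]
which is not $o(\gamma)$. Thus Theorem \ref{tmain} fails if $\D^{1,\infty}$ is replaced in [A3] by $L^\infty(\Omega)$.

\section{Appendix: Elements from Malliavin calculus}

We denote by $D$ the Malliavin derivative with respect to $W$, by $(P_t)$ the Ornstein--Uhlenbeck semigroup, and by $L$ its generator. The inverse $(-L)^{-1}$ is taken on centered variables. The space $\D^{k,p}$ consists of the variables whose derivatives of orders $0,\dots,k$ are in $L^p$, and $\D^{k,\infty}=\bigcap_{p>1}\D^{k,p}$. A sequence is bounded in $\D^{k,\infty}$ if it is bounded in each $\D^{k,p}$. The following facts are standard; see \cite[Chapter 1]{Nu} and \cite[Chapter 2]{NPbook}.

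\emph{Chain rule.} Let $Y=(Y_1,\dots,Y_n)$ have components in $\D^{1,\infty}$, and let $f\in C^1(\R^n)$ have partial derivatives of polynomial growth. Then $f(Y)\in\D^{1,\infty}$ and $Df(Y)=\sum_{i=1}^n\partial_if(Y)\,DY_i$. This includes the product rule.

\emph{Duality.} If $X,Y\in\D^{1,2}$ and $\E X=0$, then
\begin{equation}\label{dual}
\E[XY]=\E\langle DY,D(-L)^{-1}X\rangle_H .
\end{equation}

\emph{Semigroup representation.} If $X\in\D^{1,2}$ and $\E X=0$, then
\begin{equation}\label{mehler}
D(-L)^{-1}X=\int_0^\infty e^{-t}P_tDX\,dt .
\end{equation}
Since $P_t$ is a contraction of $L^p(\Omega;H)$, it follows that for every $p\ge1$,
\begin{equation}\label{contr}
\E\|D(-L)^{-1}X\|_H^p\le\E\|DX\|_H^p .
\end{equation}

\end{document}
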